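\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\pa\partial
\let\ga\gamma
\newcommand{\R}{\mathbb{R}}
\newcommand{\cs}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Linearized Landau equation]{A Short Proof of the Pointwise Estimates
for the Linearized Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the space-time pointwise estimates of Wang and Wu for
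the linearized Landau equation with $-2\le\ga\le1$. The proof starts from the
coercivity of the collision operator. It needs no description of the spectrum,
no complex analysis, and no weight that couples position with velocity. The
tools are a finite plane wave expansion, an energy estimate that travels at the
exact sound speed, and a duality identity for the smoothing effect. For
$\ga<-1$, the algebraic profile of the Huygens wave improves to a
sub-exponential one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The models}
Fix $-2\le\ga\le1$. The Landau equation for a density $F(t,x,\xi)$, with
$x,\xi\in\R^3$, is
\[
\pa_tF+\xi\cdot\nabla_xF
=\nabla\cdot\int_{\R^3}\Phi(\xi-\xi_*)\big[F_*\nabla F-F(\nabla F)_*\big]d\xi_*,
\qquad \Phi(z)=|z|^{\ga+2}\Big(I_3-\frac{z\otimes z}{|z|^2}\Big).
\]
A star means evaluation at $\xi_*$, and $\nabla$, $\pa_j$ act on $\xi$. Let
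$\mu=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $F=\mu+\mu^{1/2}f$. The terms linear in
$f$ give
\begin{equation}\label{eq}
\pa_tf+\xi\cdot\nabla_xf=Lf,\qquad f|_{t=0}=f_0,
\end{equation}
where
\begin{equation}\label{defL}
Lg=\mu^{-1/2}\nabla\cdot\int_{\R^3}\Phi(\xi-\xi_*)\,\mu\mu_*
\big[\nabla(\mu^{-1/2}g)-\big(\nabla(\mu^{-1/2}g)\big)_*\big]d\xi_*.
\end{equation}
The functions
\[
\chi_0=\mu^{1/2},\qquad \chi_j=\xi_j\mu^{1/2}\quad(j=1,2,3),\qquad
\chi_4=\tfrac1{\sqrt6}(|\xi|^2-3)\mu^{1/2}
\]
are orthonormal in $L^2_\xi$ and span $\Ker L$. We write $\PP_0$ and $\PP_1$
for the orthogonal projections onto $\Ker L$ and $(\Ker L)^\perp$.

\subsection{Main results}
The norm, inner product and operator norm of $L^2_\xi$ are $|\cdot|_2$,
$\br{\cdot,\cdot}$ and $|\cdot|_\op$. The norm of $L^2_{x,\xi}$ is $\|\cdot\|$,
and $\br z=(1+|z|^2)^{1/2}$. The positive constants $c$, $C$ may change from
line to line, and $\lesssim$ means $\le C$. The bold letter $\cs=\sqrt{5/3}$ is
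reserved for the sound speed. We set
\[
\kappa=\max\{0,-1-\ga\},\qquad \beta=\frac2{2+\kappa},\qquad
\|f_0\|_*=\|\br\xi^{2\kappa}f_0\|.
\]
Thus $\beta=1$ and $\|f_0\|_*=\|f_0\|$ if $\ga\ge-1$, while $\beta=2/(1-\ga)$
if $\ga<-1$.

\begin{theorem}\label{main}
Let $-2\le\ga\le1$, and let $f$ solve \eqref{eq} with $f_0=0$ for $|x|\ge1$.
Let $t\ge1$.
\begin{enumerate}
\item[(a)] If $\br x\le4t$, then
\[
|f(t,x)|_2\le C\bigg[t^{-2}\exp\Big\{-c\Big(\frac{(|x|-\cs t)^2}{t}\Big)^{\beta}\Big\}
+\one_{\{|x|\le\cs t\}}(t+|x|^2)^{-3/2}\bigg]\|f_0\|_*.
\]
\item[(b)] If $\br x\ge4t$ and $\ga\ge-1$, then
\[
|f(t,x)|_2\le Ce^{-c(\br x+t)}\|f_0\|.
\]
\item[(c)] If $\br x\ge4t$ and $\ga<-1$, then for every $0<\alpha\le1/6$,
\[
|f(t,x)|_2\le C_\alpha e^{-c_\alpha(\br x+t)^{2/(1-\ga)}}\|e^{\alpha|\xi|^2}f_0\|.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains all of \cite[Theorem 1]{WW}, with $M=2$. For $\br x\le2Mt$, that
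theorem bounds $|f(t,x)|_2$ by a constant times
\[
\Big[(1+t)^{-2}B(|x|-\cs t)+(1+t)^{-3/2}B(|x|)
+\one_{\{|x|\le\cs t\}}(1+t+|x|^2)^{-3/2}+e^{-t/C}\Big]\,|||f_0|||.
\]
Here $B(s)=e^{-s^2/(Ct)}$ if $\ga\ge-1$, and $B(s)=(1+\frac{s^2}{1+t})^{-N}$
with $N$ arbitrary if $\ga<-1$. The norm $|||f_0|||$ is the larger of
$\|\br\xi^{\max\{0,-\ga\}}f_0\|$ and $\|f_0\|_{L^1_xL^2_\xi}$. Since
$2\kappa\le\max\{0,-\ga\}$, this bound follows from (a). For $\br x\ge2Mt$, the
statements of \cite{WW} are (b) with $|||f_0|||$ on the right, and (c) with
$(1+t)\sup_x|e^{\alpha|\xi|^2/2}f_0|_2$ on the right for small $\alpha$. The
latter follows from (c) with $\alpha/2$, because $f_0$ is supported in
$|x|\le1$.
\end{remark}

\subsection{Review of previous works and significant points of the paper}
The pattern in (a), a Huygens wave on the sound cone and an algebraic Riesz wave
inside it, was studied for the compressible Navier--Stokes equations by Hoff and
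Zumbrun \cite{HZ} and by Liu and Wang \cite{LW}. Liu and Yu \cite{LY1,LY2}
established it for the hard sphere Boltzmann equation. For the Landau equation
the result is due to Wang and Wu \cite{WW}, and theirs is the only earlier proof
that we know. Later results for other kinetic models \cite{LWW,LQZ} also rest on
spectral analysis, which Gervais and Lods \cite{GL} have simplified and unified.

Our proof differs from that of \cite{WW} in three places.

\begin{itemize}
\item \emph{Fluid waves.} The proof in \cite{WW} takes the spectrum from Yang
and Yu \cite{YY}, and establishes analyticity or smoothness and parity
properties of the eigenpairs. It then appeals to the calculations of Liu and Yu,
which regroup the modes in pairs to exhibit their cancellations. We use
approximate eigenpairs that are polynomials in the frequency, and estimate each
mode separately by two integrations by parts. No cancellation has to be
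computed, because the energy estimate removes the tails outside the sound cone.

\item \emph{Weighted energy estimate.} For $\ga<-1$, the weight in \cite{WW}
depends on $(t,x,\xi)$, does not commute with $L$, and is carried through two
$x$-derivatives. Ours depends only on $(t,x)$ and is used only in $L^2$.

\item \emph{Regularization.} In \cite{WW} this comes from a weighted functional
in the style of \cite{He,CTW}, followed by a Picard iteration. We obtain it from
one identity for the full equation, in which no second velocity derivative has
to be estimated.
\end{itemize}

Most of the individual devices are old. Plane wave decompositions are classical
\cite{Jo}. The expansion of Section \ref{sec:exp} is the formal perturbation
series for the eigenpairs studied by Ellis and Pinsky \cite{EP}, followed by an
Edgeworth expansion. Lemma \ref{decay} is Kawashima's compensating function
argument \cite{Ka}. The optimized exponential weight is the Davies--Gaffney
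method \cite{Da}, and splitting the velocities at a large radius to get a
sub-exponential rate goes back to Caflisch \cite{Ca}. The identity of Section
\ref{sec:reg} is a dual form of the vector field $t\nabla_x+\nabla_\xi$ used in
\cite{GMM,Wu}. It is also an analogue of the Bismut formula of Guillin and Wang
\cite{GW}.

\subsection{Method of proof and plan of the paper}
Put $d=|x|-\cs t$, and suppose for this sketch that $\ga\ge-1$ and $\br x\le4t$.
We prove two estimates, neither of which is sharp:
\[
|f|_2\lesssim t^{-2}e^{-cd^2/t}+(t+|x|^2)^{-3/2},
\qquad\qquad |f|_2\lesssim e^{-cd^2/t}\quad(d\ge0).
\]
The first tolerates errors of size $t^{-3}$, so a finite expansion suffices to
prove it. The second tolerates any loss in $c$, so it follows from an $L^2$
estimate by interpolation. For $d\ge0$ the unwanted term of the first is
$O(t^{-3})$, and
\[
\min\{t^{-3},e^{-cd^2/t}\}\le t^{-2}e^{-cd^2/(3t)}.
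\]
The right side is again a Huygens wave, so the two estimates together give (a).

Section \ref{sec:pre} collects the basic estimates and states two key lemmas.
Sections \ref{sec:in} and \ref{sec:out} prove the two estimates above and
Theorem \ref{main}. The key lemmas are proved in Sections \ref{sec:exp} and
\ref{sec:reg}.

\section{Preliminaries}\label{sec:pre}

Let $\sigma=\Phi*\mu$ and
$|g|_\sigma^2=|\sigma^{1/2}\nabla g|_2^2+|\br\xi^{(\ga+2)/2}g|_2^2$. Note that
$|g|_\sigma\ge|g|_2$. The only estimates for the Landau operator that we quote
are the following. They involve the velocity variable alone.

\begin{lemma}[\cite{DL,Guo}; for (ii) see also {\cite[Theorem 1.2]{MS}}]\label{basic}
\
\begin{enumerate}
\item[(i)] The matrix $\sigma(\xi)$ has an eigenvalue $\lambda_1$ comparable to
$\br\xi^\ga$ in the direction $\xi$, and a double eigenvalue comparable to
$\br\xi^{\ga+2}$ on $\xi^\perp$. Also $|\nabla^n\sigma|\le C_n\br\xi^{\ga+2-n}$.
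\item[(ii)] $L$ is self-adjoint, and $-\br{Lg,g}\ge\nu|\PP_1g|_\sigma^2$ for
some $\nu\in(0,1]$.
\end{enumerate}
\end{lemma}

Expanding \eqref{defL} gives
\[
Lg=\nabla\cdot(\sigma\nabla g)-Vg+Kg,\qquad
V=\tfrac14\,\xi\cdot\sigma\xi-\tfrac12\nabla\cdot(\sigma\xi),
\]
where $K$ has the kernel
$(\mu\mu_*)^{-1/2}\sum_{i,j}\pa_{\xi_i}\pa_{\xi_{*j}}[\mu\mu_*\Phi_{ij}(\xi-\xi_*)]$.
This kernel is bounded by $C|\xi-\xi_*|^{-2}e^{-(|\xi|^2+|\xi_*|^2)/5}$, so
Schur's test gives
\begin{equation}\label{K}
|e^{|\xi|^2/6}Kg|_2\lesssim|e^{-|\xi|^2/6}g|_2.
\end{equation}
Since $\Phi(z)z=0$, we have $\sigma\xi=\Phi*(\xi\mu)=-\nabla\cdot\sigma$. Hence
\begin{equation}\label{V}
|\nabla^n(\sigma\xi)|\le C_n\br\xi^{\ga+1-n},\qquad
V=\tfrac14\lambda_1|\xi|^2+O(\br\xi^\ga),\qquad|\nabla V|\lesssim\br\xi^{\ga+1}.
\end{equation}

On $\Ker L$, the symmetric operator $\mathcal A=\PP_0\xi_1\PP_0$ acts by
\begin{equation}\label{A}
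\mathcal A\chi_0=\chi_1,\quad\mathcal A\chi_1=\chi_0+\sqrt{2/3}\,\chi_4,\quad
\mathcal A\chi_4=\sqrt{2/3}\,\chi_1,\quad\mathcal A\chi_2=\mathcal A\chi_3=0.
\end{equation}
Its eigenvalues on the span of $\chi_0,\chi_1,\chi_4$ are $0$ and $\pm\cs$.

The Fourier transform of $f$ in $x$ is $S(t,\eta)\hat f_0(\eta)$, where
$S(t,\eta)=e^{t(L-i\xi\cdot\eta)}$ is a contraction semigroup on $L^2_\xi$. We
use the standard linear Cauchy theory, by which Schwartz data have Schwartz
solutions.\footnote{This is the usual induction on the energy inequality
\eqref{energy} with polynomial weights. A velocity derivative of order $n$
solves the same equation with a source $F_0+\nabla\cdot F_1$, and $F_0,F_1$ are
controlled by the weighted dissipation of the derivatives of order less than
$n$. No constant from this induction enters our estimates.} We compute with such
solutions and extend the estimates by density. By \eqref{defL}, $L$ commutes
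with complex conjugation and with $U_Og=g(O^{-1}\cdot)$ for every orthogonal
matrix $O$. Therefore
\begin{equation}\label{sym}
S(t,\eta)^*=S(t,-\eta),\qquad\overline{S(t,\eta)g}=S(t,-\eta)\bar g,\qquad
S(t,O\eta)=U_OS(t,\eta)U_O^{-1}.
\end{equation}

\begin{lemma}[Velocity weights]\label{weights}
Let $m=\br\xi^k$ with $k\in\R$, or $m=e^{\alpha\min\{|\xi|,R\}^2}$ with
$0<\alpha\le1/6$ and $0<R\le\infty$. Let $g(t)=S(t,\eta)g_0$. Then, uniformly
in $\eta$, $\alpha$ and $R$,
\begin{gather}
\int_0^1|mg(t)|_\sigma^2\,dt\lesssim|mg_0|_2^2,\label{w1}\\
|mg(t)|_2\le e^{-ct}|mg_0|_2+C|g_0|_2,\label{w2}\\
|S(t,\eta)\one_{\{|\xi|>R\}}|_\op\lesssim e^{-ct}+e^{-R^2/6}.\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
By monotone convergence we may take $R<\infty$. Put $u=mg$. Since $m$ is radial,
\[
\frac12\frac d{dt}|u|_2^2=-|\sigma^{1/2}\nabla u|_2^2
-\int\big(V-\lambda_1|\nabla\log m|^2\big)|u|^2d\xi+\re\br{mKg,u}.
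\]
Outside a fixed ball, $|\nabla\log m|\le|\xi|/3$, and so
$V-\lambda_1|\nabla\log m|^2\ge c\br\xi^{\ga+2}$ by \eqref{V}. Inside the ball,
this function and $m$ are bounded. With \eqref{K} and Young's inequality we get
\begin{equation}\label{energy}
\frac d{dt}|mg|_2^2+c|mg|_\sigma^2\le C|e^{-|\xi|^2/6}g|_2^2.
\end{equation}
The right side is at most $C|mg|_2^2$, which gives \eqref{w1}. It is also at
most $C|g_0|_2^2$, which gives \eqref{w2}. Finally take $\alpha=1/6$. Then
$m\le e^{R^2/6}$, with equality for $|\xi|\ge R$. Dividing \eqref{w2} by
$e^{R^2/6}$ bounds $\one_{\{|\xi|>R\}}S(t,\eta)$, and \eqref{w3} follows by
taking adjoints.
\end{proof}

\begin{lemma}[Time decay]\label{decay}
$|S(t,\eta)|_\op\lesssim\exp(-ct|\eta|^2/\br\eta^2)$ for all $t\ge0$ and
$\eta\in\R^3$.
\end{lemma}

\begin{proof}
By \eqref{sym} we may take $\eta=r\ee_1$, where $r\ge0$ and $\ee_1=(1,0,0)$. Put
\[
Jg=\PP_0(\xi_1\PP_1g)+\varepsilon\br{g,\chi_1}\chi_0,\qquad
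q(g)=\re\br{[J,\xi_1]g,g}.
\]
The operator $J$ is a finite sum of maps $\br{\cdot,\phi}\chi_j$ with $\phi$
Schwartz. So $q$ and $JL=JL\PP_1$ are bounded, and $LJ=0$. On $\Ker L$ we have
$q(g)=|\PP_1(\xi_1g)|_2^2+\varepsilon q_1(g)$, where the form $q_1$ satisfies
$q_1(\chi_0)=1$. The first term vanishes only on multiples of $\chi_0$, because
$\xi_1^2,\xi_1\xi_2,\xi_1\xi_3,\xi_1|\xi|^2$ are linearly independent modulo
$1,\xi,|\xi|^2$. By compactness of the unit sphere, $q$ is positive definite on
$\Ker L$ for some small $\varepsilon>0$. It follows that
$q(g)\ge c_1|g|_2^2-C|\PP_1g|_2^2$ on $L^2_\xi$, with $c_1>0$.

For $g=S(t,\eta)g_0$ we have $\frac d{dt}\im\br{Jg,g}=\im\br{JLg,g}-rq(g)$. Let
$\theta=r/\br r$. For small $\delta>0$, the functional
$\mathcal E=|g|_2^2+\delta r\br r^{-2}\im\br{Jg,g}$ is comparable to $|g|_2^2$,
and
\[
\mathcal E'\le-2\nu|\PP_1g|_2^2-\delta\theta^2\big(c_1|g|_2^2-C|\PP_1g|_2^2\big)
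+C\delta\theta|\PP_1g|_2|g|_2\le-\tfrac12c_1\delta\theta^2|g|_2^2.\qedhere
\]
\end{proof}

We now state the two key lemmas.

\begin{lemma}[Long wave expansion]\label{expansion}
There are $\delta_0\in(0,1]$ and a finite dimensional space $\mathcal W$ of
bounded operators on $L^2_\xi$, invariant under $T\mapsto U_OTU_O^{-1}$, with
the following property. For $t\ge1$ and real $r$ with $|r|\le\delta_0t^{-2/5}$,
the operator $S(t,r\ee_1)$ differs by $O(t^{-3})$ in norm from a fixed finite
sum of terms
\begin{equation}\label{term}
t^lr^ke^{-iart-Ar^2t}\,T,
\end{equation}
where $k\ge3l\ge0$ are integers, $a\in\{0,\pm\cs\}$, $A>0$ and $T\in\mathcal W$.
\end{lemma}

\begin{lemma}[Regularization]\label{reg}
$\br\eta^2|S(1,\eta)g|_2\lesssim|\br\xi^{2\kappa}g|_2$ for all $\eta\in\R^3$.
Consequently, $\|f(t)\|_{H^2_xL^2_\xi}\lesssim\|f_0\|_*$ for all $t\ge1$.
\end{lemma}

\section{Wave inside the finite Mach number region}\label{sec:in}

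In this section and the next, $f$ is as in Theorem \ref{main} and $t\ge1$.

\begin{proposition}\label{inside}
For all $x\in\R^3$,
\begin{equation}\label{in}
|f(t,x)|_2\lesssim\Big[t^{-2}e^{-c(|x|-\cs t)^2/t}+(t+|x|^2)^{-3/2}+t^{-3}\Big]\|f_0\|_*.
\end{equation}
\end{proposition}

\begin{proof}
Split the Fourier integral for $f$ at $|\eta|=\rho$, where
$\rho=\delta_0t^{-2/5}$.

\smallskip\noindent\emph{Step 1: Short waves.}
Write $S(t,\eta)=S(t-1,\eta)S(1,\eta)$. Lemmas \ref{decay} and \ref{reg} give
\[
\int_{|\eta|>\rho}|S(t,\eta)\hat f_0|_2\,d\eta
\lesssim e^{-ct^{1/5}}\int_{\R^3}\br\eta^{-2}|\br\xi^{2\kappa}\hat f_0|_2\,d\eta
\lesssim t^{-3}\|f_0\|_*,
\]
since $\br\eta^{-2}\in L^2(\R^3)$. The rest of $f$ is the convolution in $x$ of
$f_0$ with
\[
G(t,x)=(2\pi)^{-3}\int_{|\eta|\le\rho}e^{ix\cdot\eta}S(t,\eta)\,d\eta.
\]
Moving $x$ by at most $1$ changes only the constants in \eqref{in}, and
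$\|f_0\|_{L^1_xL^2_\xi}\lesssim\|f_0\|$. So it suffices to bound $|G(t,x)|_\op$
by the bracket in \eqref{in}. By \eqref{sym} we may assume $x=|x|\ee_1$.

\smallskip\noindent\emph{Step 2: Reduction to one dimension.}
Let $dO$ be the normalized Haar measure of $SO(3)$. Polar coordinates with a
signed radius give
\[
G(t,x)=\frac1{4\pi^2}\int_{SO(3)}\int_{-\rho}^{\rho}
e^{ir|x|\,\ee_1\cdot O\ee_1}\,U_OS(t,r\ee_1)U_O^{-1}\,r^2\,dr\,dO.
\]
We replace $S(t,r\ee_1)$ by the sum of the terms \eqref{term}, and then extend
the $r$-integral to $\R$. Each step costs $O(t^{-3})$, the second because
$\rho^2t=\delta_0^2t^{1/5}$.

Fix one term \eqref{term}. Use Euler angles
$O=O_1(\phi)O_3(\theta)O_1(\phi')$, where $O_j$ denotes rotation about the $j$th
axis. Then $z=\ee_1\cdot O\ee_1=\cos\theta$ and
$dO=dz\,d\phi\,d\phi'/(8\pi^2)$. The average of $U_OTU_O^{-1}$ over $\phi,\phi'$
is a trigonometric polynomial in $\theta$, because $\mathcal W$ is a finite
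dimensional representation. It is even, because
$O_3(-\theta)=O_1(\pi)O_3(\theta)O_1(\pi)$. Hence it is a polynomial $p(z)$ with
coefficients in $\mathcal W$. The term therefore contributes a constant multiple
of
\[
I=\int_{-1}^1H''(|x|z-at)\,p(z)\,dz,\qquad
H(s)=t^l\int_\R r^ke^{irs-Ar^2t}dr.
\]
Up to a constant, $H$ is $t^l$ times the $k$th derivative of a one dimensional
heat kernel. As $k\ge2l$,
\[
|H^{(n)}(s)|\lesssim t^{-(n+1)/2}e^{-cs^2/t},\qquad n=0,1,2.
\]

\smallskip\noindent\emph{Step 3: Huygens and Riesz waves.}
If $|x|\le\sqrt t$, then $|I|_\op\lesssim t^{-3/2}$, which is enough. If
$|x|>\sqrt t$, integrate by parts twice:
\[
I=\Big[\frac{H'p}{|x|}-\frac{Hp'}{|x|^2}\Big]_{z=-1}^{z=1}
+\frac1{|x|^2}\int_{-1}^1Hp''\,dz,
\]
where $H$ and $H'$ are evaluated at $|x|z-at$. Since $\int_\R|H|\,ds\lesssim1$,
\[
|I|_\op\lesssim\frac1{t|x|}\,e^{-c(|x|-|a|t)^2/t}+\frac1{|x|^3}.
\]
If $|a|=\cs$ and $|x|\ge\cs t/2$, the first term is at most
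$Ct^{-2}e^{-c(|x|-\cs t)^2/t}$. Otherwise $\big||x|-|a|t\big|\ge|x|$, so the
exponential is at most $Ct/|x|^2$ and the first term is $O(|x|^{-3})$. Finally,
$|x|^{-3}\lesssim(t+|x|^2)^{-3/2}$ for $|x|>\sqrt t$.
\end{proof}

\section{Wave outside the sound cone}\label{sec:out}

\subsection{Weighted energy estimate}
The point of the next inequality is that the coefficient of $b|g|_2^2$ is
exactly $\cs$.

\begin{lemma}\label{speed}
There is $C_0\ge1$ such that for $|\omega|=1$, $R\ge1$,
$0<b\le\frac\nu2R^{-\kappa}$ and $0<\alpha\le1/6$,
\[
\br{Lg,g}+b\br{(\omega\cdot\xi)g,g}\le(\cs b+C_0b^2)|g|_2^2
+\one_{\{\ga<-1\}}C_\alpha b\,e^{-\alpha R^2}|e^{\alpha|\xi|^2}g|_2^2.
\]
\end{lemma}

\begin{proof}
Write $g=\PP_0g+\PP_1g$. By \eqref{A} and a rotation,
\[
\br{(\omega\cdot\xi)g,g}\le\cs|g|_2^2+C|g|_2|\PP_1g|_2+\int|\xi|\,|\PP_1g|^2d\xi.
\]
Moreover,
\[
|\xi|\le R^\kappa\br\xi^{\ga+2}
+\one_{\{\ga<-1\}}C_\alpha e^{-\alpha R^2}e^{2\alpha|\xi|^2}.
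\]
This is clear for $\ga\ge-1$. For $\ga<-1$ we have $\ga+2=1-\kappa$, so the
first term suffices on $|\xi|\le R$, and the second suffices on $|\xi|>R$. The
projection $\PP_1$ is bounded for the norm $|e^{\alpha|\xi|^2}\cdot|_2$, since
$\alpha<1/4$. It remains to note that
\[
\br{Lg,g}+bR^\kappa|\PP_1g|_\sigma^2+Cb|g|_2|\PP_1g|_2
\le-\tfrac\nu2|\PP_1g|_2^2+Cb|g|_2|\PP_1g|_2\le C_0b^2|g|_2^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{outside}
Let $d=|x|-\cs t\ge0$ and $\Theta=\min\{d^2/t,\,d^\beta\}$. Then
\begin{align}
|f(t,x)|_2&\le Ce^{-c\Theta}\|f_0\|&&\text{if }\ga\ge-1,\label{o1}\\
|f(t,x)|_2&\le C_\alpha e^{-c_\alpha\Theta}\|e^{\alpha|\xi|^2}f_0\|
&&\text{if }\ga<-1,\ 0<\alpha\le1/6,\label{o2}\\
|f(t,x)|_2&\le C\big(e^{-c\Theta}+e^{-ct}\big)\|f_0\|_*&&\text{if }\ga<-1.\label{o3}
\end{align}
\end{proposition}

\begin{proof}
Let $Y^2=\int_{|y-x|\le1}|f(t,y)|_2^2\,dy$. We apply Agmon's inequality
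$\|v\|_{L^\infty}\lesssim\|v\|_{L^2}^{1/4}\|v\|_{H^2}^{3/4}$ on $\R^3$ to
$v(y)=\zeta(y-x)\br{f(t,y),h}$, where $|h|_2=1$ and $\zeta$ is a cutoff in the
unit ball with $\zeta(0)=1$. By Lemma \ref{reg},
\[
|f(t,x)|_2\lesssim Y^{1/4}\|f_0\|_*^{3/4}.
\]
So it suffices to prove the three bounds with $Y$ on the left. They are trivial
for $d\le1$, since $Y\le\|f_0\|$. For $d>1$ choose
\[
\omega=\frac x{|x|},\qquad R=d^{1/(2+\kappa)},\qquad
b=\frac{\nu}{2C_0}\min\Big\{\frac dt,\,R^{-\kappa}\Big\}.
\]
Then $b\le1$, $C_0bt\le d/2$, $bd=\nu\Theta/(2C_0)$ and $R^2=d^\beta\ge\Theta$.
For $0\le s\le t$ and $y\in\R^3$, define the Lipschitz weight
\[
w(s,y)=\min\Big\{1,\ \exp\big[b\,\omega\cdot(y-x)+(\cs b+C_0b^2)(t-s)\big]\Big\}.
\]
It satisfies $w(t,y)\ge e^{-1}$ for $|y-x|\le1$, and $w(0,y)\le e^{1-bd/2}$ for
$|y|\le1$. By \eqref{eq}, Lemma \ref{speed} and $w\le1$,
\begin{align*}
\frac12\frac d{ds}\|wf\|^2
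&=\int w^2\Big[\br{Lf,f}+\one_{\{w<1\}}
\big(b\br{(\omega\cdot\xi)f,f}-(\cs b+C_0b^2)|f|_2^2\big)\Big]dy\\
&\le\one_{\{\ga<-1\}}C_\alpha b\,e^{-\alpha R^2}\|e^{\alpha|\xi|^2}f(s)\|^2.
\end{align*}
By \eqref{w2} with $m=e^{\alpha|\xi|^2}$ and Plancherel's theorem,
$\|e^{\alpha|\xi|^2}f(s)\|\lesssim\|e^{\alpha|\xi|^2}f_0\|$. We integrate over
$[0,t]$ and use $bt\le d\le R^3$ to obtain
\begin{equation}\label{Y}
Y^2\le Ce^{-c\Theta}\|f_0\|^2
+\one_{\{\ga<-1\}}C_\alpha e^{-\alpha R^2/2}\|e^{\alpha|\xi|^2}f_0\|^2.
\end{equation}
This proves \eqref{o1} and \eqref{o2}.

For \eqref{o3}, take $\alpha=1/6$ and split $f_0$ at $|\xi|=R/3$. On the part
with $|\xi|\le R/3$ we have $e^{2\alpha|\xi|^2}\le e^{2\alpha R^2/9}$. Since
$2/9<1/2$, \eqref{Y} shows that this part contributes at most
$Ce^{-c\Theta}\|f_0\|$ to $Y$. By \eqref{w3} and Plancherel's theorem, the other
part contributes at most $C(e^{-ct}+e^{-R^2/54})\|f_0\|$.
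\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Let $d=|x|-\cs t$. If $\br x\ge4t$, then $d\ge\br x-3t\ge(\br x+t)/5\ge t$. Thus
$\Theta=d^\beta$, and (b), (c) follow from \eqref{o1}, \eqref{o2}.

Now let $\br x\le4t$, and put $X=d^2/t$. Here $t^{-3}\lesssim(t+|x|^2)^{-3/2}$,
and $e^{-cX}\lesssim e^{-cX^\beta}$. So Proposition \ref{inside} gives (a) when
$d\le0$. When $d>0$ we have $X\le4d\le16t$, and hence
$\min\{\Theta,t\}\ge(X/16)^\beta-1$. Normalize $\|f_0\|_*=1$. Proposition
\ref{inside}, together with \eqref{o1} or \eqref{o3}, yields
\[
|f(t,x)|_2\lesssim\min\big\{t^{-2}e^{-cX}+t^{-3},\ e^{-cX^\beta}\big\}
\le t^{-2}e^{-cX}+(t^{-3})^{2/3}\big(e^{-cX^\beta}\big)^{1/3}
\lesssim t^{-2}e^{-cX^\beta/3}.
\]
This proves (a).
\end{proof}

\section{Proof of Lemma \ref{expansion}}\label{sec:exp}

\noindent\emph{Step 1: A finite dimensional space.}
Let $\mathcal X$ be the space of all $g$ with $\br\xi^kg\in L^2_\xi$ for every
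$k$. If $g\in\mathcal X$ and $\PP_0g=0$, then coercivity and \eqref{w2} with
$\eta=0$ give
\[
|\br\xi^ke^{tL}g|_2^2\le|e^{tL}g|_2\,|\br\xi^{2k}e^{tL}g|_2\le C_{k,g}\,e^{-\nu t}.
\]
So $L^{-1}g=-\int_0^\infty e^{tL}g\,dt$ belongs to $\mathcal X$. Define
\[
W_0=\Ker L,\qquad
W_{n+1}=W_n+L^{-1}\PP_1\big(W_n+\xi_1W_n+\xi_2W_n+\xi_3W_n\big).
\]
These spaces are finite dimensional and invariant under every $U_O$. They lie in
$\mathcal X$ and in the domain of $L$. Write $(g,h)=\int gh\,d\xi$ for the
bilinear pairing, and let $\mathcal W$ be the span of the operators $(\cdot,u)v$
with $u,v\in W_9$.

\smallskip\noindent\emph{Step 2: Approximate eigenpairs.}
Let $E_0,\dots,E_4$ be a real orthonormal eigenbasis of $\mathcal A$ on
$\Ker L$, consisting of $\chi_2$, $\chi_3$ and three combinations of
$\chi_0,\chi_1,\chi_4$. Fix $E=E_j$, with eigenvalue $a=a_j$. We work with real
functions that have the same parity as $E$ in $\xi_2$ and in $\xi_3$. This class
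is preserved by $L^{-1}\PP_1$, by $\PP_0$ and by multiplication by $\xi_1$. Let
$\mathcal N$ be its intersection with $\Ker L$. By \eqref{A}, $a$ is a simple
eigenvalue of $\mathcal A$ on $\mathcal N$.

Starting from $u_0=E$, we find $u_n\in W_n$ and $\tau_n\in\R$ such that
\begin{equation}\label{rec}
Lu_{n+1}=(a-\xi_1)u_n+\sum_{l=1}^n\tau_lu_{n-l},\qquad0\le n\le8.
\end{equation}
The $n$th equation has a solution $u_{n+1}\in W_{n+1}$ as soon as $\PP_0$
annihilates its right side. This holds for $n=0$. For $n\ge1$ we are free to
choose $\tau_n$ and to add any $v\in\mathcal N$ to $u_n$, without affecting the
earlier equations. These choices add $(a-\mathcal A)v+\tau_nE$ to the projection
of the right side. As $a$ is simple, such vectors fill $\mathcal N$, so the
projection can be made zero.

Pairing the equation for $n=1$ with $E$ gives $\tau_1=-\br{Lu_1,u_1}$. This is
positive, because $Lu_1=(a-\xi_1)E\ne0$. Put $A_j=\tau_1$ and
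\[
\psi_j(r)=\sum_{n=0}^9(-ir)^nu_n,\qquad
\varrho_j(r)=-ia_jr+\sum_{l=1}^8\tau_l(-ir)^{l+1}=-ia_jr-A_jr^2+r^3Q_j(r),
\]
where $Q_j$ is a polynomial. By \eqref{rec},
\begin{equation}\label{quasi}
|(L-ir\xi_1-\varrho_j)\psi_j|_2\lesssim|r|^{10}\qquad\text{for }|r|\le1.
\end{equation}

\smallskip\noindent\emph{Step 3: Comparison with the semigroup.}
Let $|r|\le\delta_0t^{-2/5}$ with $\delta_0$ small. Then $\re\varrho_j\le0$ and
$t|r|^{10}\le t^{-3}$. Write $S(s)=S(s,r\ee_1)$ and let $|g|_2=1$. By
\eqref{quasi},
$\frac d{ds}(S(s)g,\psi_j)=\varrho_j(S(s)g,\psi_j)+O(|r|^{10})$, so
\begin{equation}\label{mode}
(S(s)g,\psi_j)=e^{\varrho_js}(g,\psi_j)+O(t^{-3}),\qquad0\le s\le t.
\end{equation}
By \eqref{sym}, $S(s)$ is symmetric for the bilinear pairing. Since $g$ is
arbitrary, \eqref{mode} also says that
$S(t)\psi_j=e^{\varrho_jt}\psi_j+O(t^{-3})$ in $L^2_\xi$.

The matrix $\Gamma_{jk}(r)=(\psi_j,\psi_k)$ is the identity at $r=0$. For small
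$\delta_0$, the formula
\[
\Pi_j(r)g=\sum_k(\Gamma^{-1})_{jk}(g,\psi_k)\,\psi_j
\]
therefore defines smooth functions $\Pi_j:[-\delta_0,\delta_0]\to\mathcal W$.
Let $h(s)=S(s)(g-\sum_j\Pi_jg)$. Then $(h(0),\psi_j)=0$ for all $j$, so
$(h(s),\psi_j)=O(t^{-3})$ by \eqref{mode}. As $\psi_j=E_j+O(r)$, we get
$|\PP_0h|_2\lesssim|r||h|_2+t^{-3}$. For small $\delta_0$ it follows that
\[
\frac d{ds}|h|_2^2\le-2\nu|\PP_1h|_2^2\le-\nu|h|_2^2+Ct^{-6},\qquad0\le s\le t.
\]
Hence $|h(t)|_2\lesssim t^{-3}$, and so, in operator norm,
\[
S(t,r\ee_1)=\sum_{j=0}^4e^{-ia_jrt-A_jr^2t}\,e^{tr^3Q_j(r)}\,\Pi_j(r)+O(t^{-3}).
\]
Both $r$ and $tr^3Q_j(r)$ are $O(t^{-1/5})$. Replace $\Pi_j(r)$ and
$e^{tr^3Q_j(r)}$ by their Taylor polynomials of degree $14$ in $r$ and in
$tr^3Q_j(r)$, respectively. The error is $O(t^{-3})$, and what remains is a
finite sum of terms \eqref{term}.\qed

\section{Smoothing effect (Proof of Lemma \ref{reg})}\label{sec:reg}

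\noindent\emph{Step 1: The commutator.}
For $k\in\R$ put
$N_k(g)=|\br\xi^k\sigma^{1/2}\nabla g|_2+|\br\xi^{k+(\ga+2)/2}g|_2$. The Leibniz
rule gives $N_k(g)\lesssim|\br\xi^kg|_\sigma$. We claim that
\begin{equation}\label{comm}
|\br{\pa_jg,h}|+|\br{[\pa_j,L]g,h}|\lesssim N_{k+\kappa}(g)\,N_{-k}(h).
\end{equation}
For the first term this is the Cauchy--Schwarz inequality, because
$\br\xi^{\ga/2}|\nabla g|\lesssim|\sigma^{1/2}\nabla g|$ and
$\kappa+\frac\ga2+\frac{\ga+2}2\ge0$. For the second, write
\[
\br{[\pa_j,L]g,h}=-\br{(\pa_j\sigma)\nabla g,\nabla h}-\br{(\pa_jV)g,h}
-\br{Kg,\pa_jh}-\br{K\pa_jg,h}.
\]
The last three terms are bounded by \eqref{V} and \eqref{K}. For the first, it
suffices that $\sigma^{-1/2}(\pa_j\sigma)\sigma^{-1/2}$ be bounded. This is
clear for $|\xi|\le1$. For $|\xi|\ge1$, use an orthonormal basis that begins
with $\xi/|\xi|$. Since $|\pa_j\sigma|\lesssim\br\xi^{\ga+1}$, Lemma
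\ref{basic}(i) bounds every entry except the first diagonal one. That entry is
\[
\frac{\xi\cdot(\pa_j\sigma)\xi}{\lambda_1|\xi|^2}
=\frac{\xi\cdot\pa_j(\sigma\xi)-(\sigma\xi)_j}{\lambda_1|\xi|^2}=O(\br\xi^{-1})
\]
by \eqref{V}. This proves \eqref{comm}.

\smallskip\noindent\emph{Step 2: The duality identity.}
For $0\le s\le\frac12$, let $g(s)=S(s,\eta)g_0$ and
$h(s)=S(\frac12-s,\eta)^*h_0$. Then $\br{g,h}=\br{S(\frac12,\eta)g_0,h_0}$ does
not depend on $s$, and
\[
\frac d{ds}\br{\pa_jg,h}=\br{[\pa_j,L-i\xi\cdot\eta]g,h}
=\br{[\pa_j,L]g,h}-i\eta_j\br{g,h}.
\]
Multiply by $\varphi(s)=s(\frac12-s)$, which vanishes at both ends, and
integrate:
\[
\frac{i\eta_j}{48}\br{S(\tfrac12,\eta)g_0,h_0}
=\int_0^{1/2}\Big(\varphi'\br{\pa_jg,h}+\varphi\br{[\pa_j,L]g,h}\Big)ds.
\]
By \eqref{sym}, the estimate \eqref{w1} applies to $h$ as well as to $g$.
Together with \eqref{comm}, it bounds the right side by
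$C|\br\xi^{k+\kappa}g_0|_2\,|\br\xi^{-k}h_0|_2$. Since $h_0$ and $j$ are
arbitrary,
\[
|\eta|\,|\br\xi^kS(\tfrac12,\eta)g_0|_2\lesssim|\br\xi^{k+\kappa}g_0|_2.
\]
Using this with $k=0$ and then with $k=\kappa$ gives
$|\eta|^2|S(1,\eta)g_0|_2\lesssim|\br\xi^{2\kappa}g_0|_2$. As $S(t,\eta)$ is a
contraction semigroup, this and Plancherel's theorem prove Lemma \ref{reg}.\qed

\end{document}
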